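\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PHI}[4]{{}_2\phi_1\!\left(\genfrac{}{}{0pt}{}{#1,\ #2}{#3};\,q,\,#4\right)}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{A short proof of the Ishikawa--Zeng formula\\
for the Andrews--Stanley partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\omega(\lambda)$ for the four-parameter Andrews--Stanley weight of a
partition $\lambda$ and $\ell(\lambda)$ for its number of parts. Ishikawa and
Zeng evaluated $\sum\omega(\lambda)z^{\ell(\lambda)}$, over strict or ordinary
partitions with bounded parts, in terms of two ${}_2\phi_1$ solutions of the
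associated Al-Salam--Chihara recurrence. Their proof relies on the theory of the
associated Askey--Wilson polynomials. We give a short proof, for general $z$,
that uses only the $q$-binomial theorem. The top two rows of a Ferrers diagram
yield the recurrence in factored form, and the factors show, in one line for
each series, that the two series solve it.
\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be a partition with $\ell(\lambda)$
nonzero parts. Starting from a problem of Stanley, Andrews \cite{And} counted
partitions with bounded parts by their size and by the numbers of odd parts of
$\lambda$ and of its conjugate. All three statistics are recorded by Stanley's
weight \cite{Stan}
\[
\omega(\lambda)=\prod_{i\ge1}
a^{\lceil\lambda_{2i-1}/2\rceil}\,b^{\lfloor\lambda_{2i-1}/2\rfloor}\,
c^{\lceil\lambda_{2i}/2\rceil}\,d^{\lfloor\lambda_{2i}/2\rfloor}.
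\]
In other words, the odd rows of the Ferrers diagram are labelled $abab\cdots$,
the even rows are labelled $cdcd\cdots$, and the labels are multiplied. Thus
$\lambda=(4,3,3)$ has weight $a^4b^3c^2d$:
\[
\begin{matrix}a&b&a&b\\ c&d&c\\ a&b&a\end{matrix}
\]

Boulet \cite{Bou} found product formulas for the sum of $\omega(\lambda)$ over
all partitions and over all strict partitions. Ishikawa and Zeng \cite{IZ}
bounded the parts and included the factor $z^{\ell(\lambda)}$. Their main
theorem (Theorem~\ref{th:main} below, together with Theorem~\ref{th:ord})
expresses the resulting sums by nonterminating ${}_2\phi_1$ series. At $z=1$
the sums become Al-Salam--Chihara polynomials. Berkovich and Uncu \cite{BU}
later gave a second expression for $z=1$, and Fu and Zeng \cite{FZ} proved the
case $z=1$ combinatorially. Both papers also consider a bound on the number of
parts, but we know of no second proof of the ${}_2\phi_1$ formula for general $z$.

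The proof in \cite{IZ} begins with a pair of coupled recurrences, obtained from
a Pfaffian or by direct counting. Elimination leads to the associated
Al-Salam--Chihara recurrence. The remaining work is imported. The two series are
specializations of the solutions that Ismail and Rahman \cite{IR} built, from
contiguous relations for very-well-poised ${}_8\phi_7$ series, for the
associated Askey--Wilson recurrence, and their asymptotics are also referred to
\cite{IR}. Another route, due to Gupta, Ismail and Masson \cite{GIM}, reaches
this recurrence as a limit of the associated continuous dual $q$-Hahn case.

In this paper we prove the theorem without Pfaffians, larger families of
polynomials or transformation formulas. The main point is that the recurrence
should not be multiplied out. For partitions without repeated odd parts, the
top two rows of the diagram give it directly, with each side a product of two
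first-order factors (Lemma~\ref{lem:rows}). Each ${}_2\phi_1$ is the convolution
of two sequences that satisfy first-order relations, and multiplying these
relations gives the factored recurrence (Proposition~\ref{prop:sol}). The same
convolutions make the asymptotics immediate. The whole proof consists of
Section~\ref{sec:pre} and Lemmas~\ref{lem:pairs} and~\ref{lem:rows}.

Several ingredients are borrowed. Removing pairs of equal rows and cutting a
diagram into blocks of width two go back to Boulet \cite{Bou}, and Fu and Zeng
\cite{FZ} applied both to bounded partitions without repeated odd parts. The
convolution is a form of the classical $q$-analogue of Euler's integral
transform; see \cite{SY,AT}. As in \cite{IZ}, we find the constant from the
limit of a Casorati determinant. The theorems and corollaries of
Sections~\ref{sec:strict} and~\ref{sec:ord} are due to Ishikawa and Zeng, and
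the numbers we cite are those of the arXiv version of \cite{IZ}. Their separate
results on Schur's $P$-functions are not treated here.

\section{Preliminaries}\label{sec:pre}

The base is always $q$. We write $(u)_\infty=\prod_{k\ge0}(1-uq^k)$,
$(u)_n=(u)_\infty/(uq^n)_\infty$ for $n\in\mathbb Z$, and
$(u,v,\dots)_n=(u)_n(v)_n\cdots$. We also put
\[
\qbin Nk=\frac{(q)_N}{(q)_k(q)_{N-k}},\qquad
\PHI{A}{B}{C}{x}=\sum_{k\ge0}\frac{(A,B)_k}{(q,C)_k}\,x^k .
\]
The one result we quote is the $q$-binomial theorem \cite[(II.3)]{GR}:
\begin{equation}\label{eq:qbin}
\frac{(ux)_\infty}{(vx)_\infty}=\sum_{k\ge0}\frac{(u/v)_k}{(q)_k}\,(vx)^k
\qquad(|q|<1,\ |vx|<1).
\end{equation}

Given $\alpha,\beta,\gamma,t$, put $\kappa=\alpha\beta/\gamma$ and consider,
for $N\ge1$, the recurrence
\begin{equation}\label{eq:rec}
F_{N+1}=\{1+\gamma-(\alpha+\beta)tq^N\}F_N
-\gamma(1-tq^N)(1-\kappa tq^{N-1})F_{N-1}.
\end{equation}
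If $\gamma=u^2$, this is the \emph{associated Al-Salam--Chihara recurrence} for
$u^{-N}F_N$. When $t=1$, the solution with $F_0=1$ and
$F_1=1+\gamma-\alpha-\beta$ defines the \emph{Al-Salam--Chihara polynomials}
$Q_N$ (see \cite[\S3.8]{KS}) by
\begin{equation}\label{eq:asc}
F_N=u^NQ_N\bigl(\tfrac{u+u^{-1}}2;\ \alpha/u,\ \beta/u\,\big|\,q\bigr).
\end{equation}

Let $S$, $R$ and $T$ act on sequences by
\[
(Sf)_N=f_{N-1},\qquad (Rf)_N=f_{N+1},\qquad (Tf)_N=tq^Nf_N ,
\]
so that $TS=qST$ and $RT=qTR$. The recurrence has two factored forms.

\begin{lemma}\label{lem:factor}
Write $F_N=(qt)_Nf_N=\gamma^N(\kappa t)_Ng_N$, where the normalizing factors
are assumed invertible. Then \eqref{eq:rec} is equivalent to each of
\begin{align}
(1-S)(1-\gamma S)f&=(1-\alpha S)(1-\beta S)\,Tf
&&\text{at all indices}\ge2,\label{eq:A}\\
(1-R)(1-\gamma R)g&=qT\,(1-\alpha R)(1-\beta R)g
&&\text{at all indices}\ge0.\label{eq:B}
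\end{align}
\end{lemma}

\begin{proof}
Dividing \eqref{eq:rec} by $(qt)_N$, respectively by $\gamma^N(\kappa t)_N$, gives
\begin{align*}
f_{N+1}-(1+\gamma)f_N+\gamma f_{N-1}
&=tq^{N+1}f_{N+1}-(\alpha+\beta)tq^Nf_N+\alpha\beta tq^{N-1}f_{N-1},\\
g_{N-1}-(1+\gamma)g_N+\gamma g_{N+1}
&=tq^N\{g_{N-1}-(\alpha+\beta)g_N+\alpha\beta g_{N+1}\}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:sol}
Let $0<|q|<|\alpha|<1$, $0<|\gamma|<1$ and $t\ne0$. Suppose that none of
$t,\alpha t,\beta t,\kappa t$ is an integral power of $q$. Then
\begin{align}
r_N&=(\alpha t)_N\,
\PHI{q^{-N}/t}{\beta/\gamma}{q^{1-N}/(\alpha t)}{q\gamma/\alpha},\label{eq:r}\\
s_N&=\gamma^N\frac{(qt,\kappa t)_N}{(q\beta t)_N}\,
\PHI{q^{N+1}t}{q\gamma/\alpha}{q^{N+1}\beta t}{\alpha}\label{eq:s}
\end{align}
are solutions of \eqref{eq:rec}, and
\begin{equation}\label{eq:W}
r_1s_0-r_0s_1=\frac{(\alpha t,\beta)_\infty}{(q\beta t,\alpha)_\infty}.
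\end{equation}
\end{prop}

\begin{proof}
Put
\[
e(x)=\frac{(\beta x)_\infty}{(\gamma x)_\infty},\quad
h_j=\frac{(\alpha t)_j}{(qt)_j}\ \ (j\in\mathbb Z),\qquad
e^*(x)=\frac{(q\gamma x)_\infty}{(\alpha x)_\infty},\quad
h^*_j=\frac{(qt)_j}{(q\beta t)_j}\ \ (j\ge0).
\]
Both sequences converge as $j\to+\infty$, and
\begin{equation}\label{eq:ratio}
\frac{h_{j-1}}{h_j}=\frac{1-tq^j}{1-\alpha tq^{j-1}}
=\frac q\alpha\cdot\frac{1-q^{-j}/t}{1-q^{1-j}/(\alpha t)}
\end{equation}
tends to $q/\alpha$ as $j\to-\infty$. So $h$ and $h^*$ are bounded. The Taylor
series of $e$ and $e^*$ have radius of convergence greater than $1$. Hence
$f=e(S)h$ and $g=e^*(R)h^*$ are given by absolutely convergent sums, as are all
the expressions below. Since
\[
\frac{h_{N-k}}{h_N}=\Bigl(\frac q\alpha\Bigr)^k
\frac{(q^{-N}/t)_k}{(q^{1-N}/(\alpha t))_k},\qquad
\frac{h^*_{N+k}}{h^*_N}=\frac{(q^{N+1}t)_k}{(q^{N+1}\beta t)_k},
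\]
expanding $e$ and $e^*$ by \eqref{eq:qbin} shows, term by term, that
\[
r_N=(qt)_Nf_N,\qquad s_N=\gamma^N(\kappa t)_Ng_N .
\]

The definitions give the first-order relations
\begin{align*}
(1-\gamma x)e(x)&=(1-\beta x)e(qx), & (1-S)h&=(1-\alpha S)Th,\\
(1-\alpha x)e^*(x)&=(1-q\gamma x)e^*(qx), & (1-R)h^*&=qT(1-\beta R)h^*.
\end{align*}
Using $e(qS)T=Te(S)$ and $e^*(R)T=Te^*(qR)$, we get
\begin{align*}
(1-S)(1-\gamma S)f&=(1-\beta S)e(qS)(1-\alpha S)Th
=(1-\alpha S)(1-\beta S)Tf,\\
(1-R)(1-\gamma R)g&=qT(1-q\gamma R)e^*(qR)(1-\beta R)h^*
=qT(1-\alpha R)(1-\beta R)g.
\end{align*}
By Lemma~\ref{lem:factor}, $r$ and $s$ are solutions.

By dominated convergence, $f_N\to e(1)h_\infty$ and $g_N\to e^*(1)h^*_\infty$
as $N\to\infty$. That is,
\begin{equation}\label{eq:lim}
r_N\to\frac{(\alpha t,\beta)_\infty}{(\gamma)_\infty},\qquad
\gamma^{-N}s_N\to\frac{(qt,\kappa t,q\gamma)_\infty}{(q\beta t,\alpha)_\infty}.
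\end{equation}
By \eqref{eq:rec}, the Casorati determinant $W_N=r_{N+1}s_N-r_Ns_{N+1}$ satisfies
$W_N=\gamma(1-tq^N)(1-\kappa tq^{N-1})W_{N-1}$, so
$\gamma^{-N}W_N=(qt,\kappa t)_NW_0$. The left side tends to $1-\gamma$ times the
product of the two limits in \eqref{eq:lim}. This gives \eqref{eq:W}.
\end{proof}

\section{Strict Partitions}\label{sec:strict}

Let $\Psi_n=\Psi_n(a,b,c,d;z)$ be the sum of $\omega(\mu)z^{\ell(\mu)}$ over the
partitions $\mu$ into distinct parts, each at most $n$. The first values are
\begin{gather*}
\Psi_0=1,\qquad \Psi_1=1+az,\qquad \Psi_2=1+a(1+b)z+abcz^2,\\
\Psi_3=1+a(1+b+ab)z+abc(1+a+ad)z^2+a^3bcdz^3.
\end{gather*}
We treat even and odd bounds together by writing $n=2N+\nu$ with
$\nu\in\{0,1\}$. From now on
\begin{equation}\label{eq:par}
q=abcd,\quad t=z^2,\quad \alpha=-abc,\quad \beta=-aq^\nu,\quad \gamma=ab,
\quad \kappa=acq^\nu .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{IZ}}]\label{th:rec}
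The sequence $F_N=\Psi_{2N+\nu}$ satisfies \eqref{eq:rec} with the parameters
\eqref{eq:par}.
\end{theorem}

The main theorem is the following. Its cases $\nu=0$ and $\nu=1$ are parts (i)
and (ii) of the original statement.

\begin{theorem}[{\cite[Theorem 3.2]{IZ}}]\label{th:main}
Let $0<|a|,|b|,|c|,|d|<1$, and put
\begin{align*}
r_N&=(-abcz^2)_N\,
\PHI{q^{-N}z^{-2}}{-q^\nu/b}{-q^{1-N}/(abcz^2)}{-q/c},\\
s_N&=(ab)^N\frac{(qz^2,acq^\nu z^2)_N}{(-aq^{1+\nu}z^2)_N}\,
\PHI{q^{N+1}z^2}{-q/c}{-aq^{N+1+\nu}z^2}{-abc}.
\end{align*}
Then for all $N\ge0$, as meromorphic functions of $z\ne0$,
\begin{equation}\label{eq:main}
\Psi_{2N+\nu}=\frac{(-aq^{1+\nu}z^2,-abc)_\infty}{(-aq^\nu,-abcz^2)_\infty}
\bigl\{(s_0\Psi_{2+\nu}-s_1\Psi_\nu)\,r_N
+(r_1\Psi_\nu-r_0\Psi_{2+\nu})\,s_N\bigr\}.
\end{equation}
\end{theorem}

Removing the bound gives the sum over all strict partitions.

\begin{corollary}[{\cite[Corollary 3.3]{IZ}}]\label{cor:lim}
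Under the same assumptions, for either value of $\nu$,
\[
\sum_{\mu\ \mathrm{strict}}\omega(\mu)z^{\ell(\mu)}
=\frac{(-abc,-aq^{1+\nu}z^2)_\infty}{(ab)_\infty}\,
(s_0\Psi_{2+\nu}-s_1\Psi_\nu).
\]
\end{corollary}

At $z=1$ the Al-Salam--Chihara polynomials themselves appear.

\begin{corollary}[{\cite[Corollary 3.4]{IZ}}]\label{cor:asc}
With $u=\sqrt{ab}$,
\begin{align*}
\Psi_{2N+\nu}(a,b,c,d;1)
&=(1+a)^\nu u^NQ_N\bigl(\tfrac{u+u^{-1}}2;\,-cu,\,-aq^\nu/u\,\big|\,q\bigr)\\
&=\sum_{k=0}^N\qbin Nk(-a)_{N-k+\nu}(-c)_k(ab)^k\\
&=(-a)_{N+\nu}\,\PHI{q^{-N}}{-c}{-q^{1-N-\nu}/a}{-bq^{1-\nu}}.
\end{align*}
\end{corollary}

The plan of the proof is as follows. Dividing $\Psi_{2N+\nu}$ by $(qt)_N$, as
Lemma~\ref{lem:factor} suggests, amounts to allowing even parts to repeat
(Lemma~\ref{lem:pairs}). For this class of partitions we read \eqref{eq:A} off
the diagram (Lemma~\ref{lem:rows}). Both lemmas are identities of formal power
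series. The first is Boulet's \cite{Bou}.

\begin{lemma}\label{lem:pairs}
Let $p_{2j}=tq^j$ and $p_{2j+1}=actq^j$, and let $I\subseteq\{1,\dots,n\}$. The
sum of $\omega(\lambda)z^{\ell(\lambda)}$ over the partitions with parts at most
$n$, in which only members of $I$ may repeat, is $\Psi_n/\prod_{i\in I}(1-p_i)$.
\end{lemma}

\begin{proof}
Such a partition is, in a unique way, the union of a strict partition and some
pairs $(i,i)$ with $i\in I$. Deleting a pair removes one odd row and one even
row of length $i$, and the other rows keep their labels. So it divides
$\omega(\lambda)z^{\ell(\lambda)}$ by $p_i$.
\end{proof}

Let $\mathcal M$ be the set of partitions without repeated odd parts. By the
lemma, the coefficient of $x^N$ in
\[
G_\nu(x)=\sum_{N\ge0}\frac{\Psi_{2N+\nu}}{(qt)_N}\,x^N
\]
is the sum of $\omega(\lambda)z^{\ell(\lambda)}$ over $\lambda\in\mathcal M$ with
$\lambda_1\le2N+\nu$.

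\begin{lemma}\label{lem:rows}
There is a polynomial $P_\nu(x)$, of degree at most $1$ in $x$, such that
\begin{equation}\label{eq:G}
(1-x)(1-\gamma x)G_\nu(x)
=t(1-\alpha x)(1-\beta x)G_\nu(qx)+(1-z)P_\nu(x).
\end{equation}
\end{lemma}

\begin{proof}
Cut the top two rows of $\lambda\in\mathcal M$ into blocks of width two, as in
\[
\begin{array}{|cc|cc|cc|cc|cc|c}
a&b&a&b&a&b&a&b&a&b&a\\
c&d&c&d&c& & & & & &
\end{array}
\]
Since $\lambda_1$ and $\lambda_2$ cannot be the same odd number, we can write
uniquely
\[
\lambda_2=2m+\varepsilon,\qquad \lambda_1=2(m+\varepsilon+i)+\delta,
\qquad m,i\ge0,\quad \varepsilon,\delta\in\{0,1\},
\]
and every such quadruple occurs. The two rows have weight
$q^m(abc)^\varepsilon(ab)^ia^\delta$. The rows below them form an arbitrary
member of $\mathcal M$ with parts at most $2m$. The bound $\lambda_1\le2N+\nu$
says that $N\ge m+\varepsilon+i+(1-\nu)\delta$. Summing over $N,m,\varepsilon,i$
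and $\delta$, we obtain
\begin{equation}\label{eq:two}
G_\nu(x)=\frac{1+ax^{1-\nu}}{(1-x)(1-abx)}
\bigl\{t(1+abcx)G_0(qx)+z-z^2\bigr\}+\frac{1-z}{1-x}.
\end{equation}
Here the first term in braces gives the top two rows the factor $t=z^2$. The
term $z-z^2$ changes this factor to $z$ when $\lambda_2=0$, and the last
fraction changes it again, to $1$, when $\lambda$ is empty.

For $\nu=0$, this is \eqref{eq:G} with $P_0=1-abx+z(1+ax)$. Comparing the two
cases of \eqref{eq:two} gives $(1+a)G_0(x)=(1+ax)G_1(x)+a(1-z)$. Replace $x$ by
$qx$ and substitute this in \eqref{eq:two} for $\nu=1$. The result is
\eqref{eq:G} with $P_1=1-abx+z(1+a)+az^2(1+abcx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
On coefficients, multiplication by $x$ acts as $S$, and $G(x)\mapsto tG(qx)$ acts
as $T$. So the coefficients of $x^2,x^3,\dots$ in \eqref{eq:G} give \eqref{eq:A}
for $f_N=\Psi_{2N+\nu}/(qt)_N$. By Lemma~\ref{lem:factor} this is
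\eqref{eq:rec}, which is an identity of polynomials in $a,b,c,d,z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The series $r_N$ and $s_N$ are \eqref{eq:r} and \eqref{eq:s} with the parameters
\eqref{eq:par}. Proposition~\ref{prop:sol} applies for all but countably many
$z$, and since both sides are meromorphic it is enough to treat these values. By
\eqref{eq:W}, the prefactor in \eqref{eq:main} is $1/(r_1s_0-r_0s_1)$. Hence the
two sides of \eqref{eq:main} agree for $N=0$ and $N=1$. Both satisfy
\eqref{eq:rec}, so they agree for all $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lim}]
Let $N\to\infty$ in \eqref{eq:main} and use \eqref{eq:lim}, which gives the limit
of $r_N$ and shows that $s_N\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asc}]
At $z=1$ the last term of \eqref{eq:G} vanishes and $G_\nu(0)=(1+a)^\nu$.
Iterating \eqref{eq:G} gives
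\[
G_\nu(x)=(1+a)^\nu\,\frac{(\beta x)_\infty}{(x)_\infty}\,
\frac{(\alpha x)_\infty}{(\gamma x)_\infty}.
\]
In particular $\Psi_{2+\nu}=(1+a)^\nu(1+\gamma-\alpha-\beta)$, so the first
expression follows from Theorem~\ref{th:rec} and \eqref{eq:asc}. Expanding the
two quotients by \eqref{eq:qbin} gives the second. The third equals the second
term by term, because
\[
\frac{(q)_N(\beta)_{N-k}}{(q)_{N-k}(\beta)_N}
=\Bigl(\frac q\beta\Bigr)^k\frac{(q^{-N})_k}{(q^{1-N}/\beta)_k}.\qedhere
\]
\end{proof}

\section{Ordinary Partitions}\label{sec:ord}

Now let $\Phi_n$ be the sum of $\omega(\lambda)z^{\ell(\lambda)}$ over all
partitions with parts at most $n$, regarded as a power series. It differs from
$\Psi_n$ by a product.

\begin{theorem}[{\cite[Theorem 4.1]{IZ}}]\label{th:ord}
For $N\ge0$ and $\nu\in\{0,1\}$,
\[
\Phi_{2N+\nu}=\frac{\Psi_{2N+\nu}}{(qz^2)_N\,(acz^2)_{N+\nu}}.
\]
\end{theorem}

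\begin{proof}
Take $I=\{1,\dots,2N+\nu\}$ in Lemma~\ref{lem:pairs}. This is the bijective
argument of \cite{Bou}, which is also given in \cite{IZ}.
\end{proof}

Dividing the formulas of Theorem~\ref{th:main} and Corollary~\ref{cor:asc} by
this product, and that of Corollary~\ref{cor:lim} by $(qz^2,acz^2)_\infty$, gives
the corresponding formulas for ordinary partitions. In particular we recover
\cite[Corollary 4.3]{IZ}: with $u=\sqrt{ab}$,
\[
\Phi_{2N+\nu}\big|_{z=1}
=\frac{(1+a)^\nu u^N}{(q)_N(ac)_{N+\nu}}\,
Q_N\bigl(\tfrac{u+u^{-1}}2;\,-cu,\,-aq^\nu/u\,\big|\,q\bigr).
\]

\end{document}
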